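\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=1.3in,right=1.3in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ind}{Ind}

\begin{document}

\title[Scalar-mean rigidity for conformal metrics]{A short proof of scalar-mean rigidity for conformal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Xie proved that a metric $\psi^{-2}g$ is spin scalar-mean extremal when $g$ has nonnegative curvature operator and convex boundary, the Euler characteristic is nonzero, and $\psi$ is convex. We give a simpler proof. The boundary term of the Lichnerowicz formula and the terms of the conformal change are obtained as two traces of one first order identity, and one pointwise inequality handles all three curvature and convexity assumptions. The argument needs no modified connection, no boundary Dirac operator, and no Atiyah--Singer index theorem. It also gives rigidity under a weaker positivity assumption.
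\end{abstract}
\maketitle

\section{Introduction}

Lower bounds on scalar curvature restrict both the topology and the size of a manifold. On the topological side, tori carry no metrics of positive scalar curvature, by the work of Schoen--Yau \cite{SY} and Gromov--Lawson \cite{GL}. On the metric side, Llarull \cite{Llarull} showed that any enlargement of the round metric on a sphere lowers the scalar curvature somewhere. Goette and Semmelmann \cite{GS} proved the corresponding extremality statement for closed manifolds with nonnegative curvature operator and nonzero Euler characteristic. Lott \cite{Lott} allowed a convex boundary in even dimensions, and Wang, Xie and Yu \cite{WXY} did so in all dimensions.

We use the terminology of \cite{WX}. Throughout, $M$ and $N$ are compact, connected, oriented manifolds with boundary of the same dimension $n\geq2$. (For $n=1$ all curvatures vanish and extremality is trivial.) Maps are smooth and send boundary to boundary, so that they have a degree. A map $f\colon M\to N$ is \emph{spin} if the bundle $TM\oplus f^*TN$ is spin. The mean curvature $H$ is normalized to be $n-1$ for the Euclidean unit ball.

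\begin{definition}\label{def:extremal}
Fix a metric $\widetilde g$ on $N$, and consider all distance non-increasing spin maps $f\colon(M,g_M)\to(N,\widetilde g)$ of nonzero degree with
\begin{equation}\label{eq:comparison}
\Sc_{g_M}\geq f^*\Sc_{\widetilde g}\ \text{ on }M,\qquad H_{g_M}\geq f^*H_{\widetilde g}\ \text{ on }\partial M.
\end{equation}
The metric $\widetilde g$ is \emph{spin scalar-mean extremal} if both inequalities are equalities for every such $f$. It is \emph{spin scalar-mean rigid} if every such $f$ is also a local isometry.
\end{definition}

Among models with some negative curvature, the most studied are the log-concave warped products considered by Gromov \cite{Gromov}. See \cite{CZ,WXdeg,BBHW} for these spaces and \cite{WXdih,ChaiWan,Sun} for domains inside them. Wang and Xie then found the following criterion, which requires no warped product structure.

\begin{theorem}[{\cite[Theorem 1.3]{WX}}]\label{thm:extremal}
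Let $g$ be a metric and $u$ a smooth positive function on $N$. Assume that
\begin{enumerate}
\item $\chi(N)\neq0$,
\item the curvature operator $R_g$ is nonnegative,
\item the second fundamental form $A$ of $\partial N$ in $(N,g)$ is nonnegative, and
\item $\Hess_g(u^{-1})\geq0$.
\end{enumerate}
Then $\widetilde g=u^2g$ is spin scalar-mean extremal.
\end{theorem}

The statement in \cite{WX} also asks that $N$ be spin, which is not needed.

In this paper we give a simpler proof of Theorem \ref{thm:extremal}. We solve the same Dirac equation as in \cite{WX}, with the same boundary condition. The proof in \cite{WX}, which is the only one we know of, derives a Weitzenb\"ock formula for a modified connection and treats the boundary with a further connection and its Dirac operator. It then uses three separate estimates, two quoted from \cite{GS,Lott,WXY} and one based on the H\"older inequality for trace norms, and it concludes with the Atiyah--Singer theorem.

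We instead use a spinor to turn vector fields on $N$ into vector fields on $M$, and differentiate once. The result is the product rule \eqref{eq:product}, which serves three purposes.
\begin{itemize}
\item Applied to the normal field of $\partial N$, it evaluates the boundary term of the ordinary Lichnerowicz formula.
\item Applied to the gradient of $u^{-1}$, it produces the terms in the conformal change of $\Sc$ and $H$.
\item Applied to a large multiple of a generic vector field, it reduces the existence of the spinor to the Poincar\'e--Hopf theorem, in even and odd dimensions alike.
\end{itemize}
Assumptions (2), (3) and (4) enter through a single Cauchy--Schwarz inequality, Lemma \ref{lem:trace}. The equality case of that lemma gives rigidity.

\begin{theorem}\label{thm:rigid}
In the setting of Theorem \ref{thm:extremal}, suppose that $\Ric_g+\Hess_g(u^{-1})$ is positive definite everywhere. Then $\widetilde g$ is spin scalar-mean rigid.
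\end{theorem}

This contains \cite[Theorem 1.4]{WX}, where one of the two summands is required to be positive definite at each point.

The individual techniques have precedents, and our contribution is to arrange them around one identity. Lemma \ref{lem:trace} is a common form of the arguments in \cite{GS} and \cite{Lott}. Friedrich's inequality $|D\sigma|^2\leq n|\nabla\sigma|^2$ \cite{Friedrich}, which here replaces the modified connection, was combined with a potential by Cecchini and Zeidler \cite{CZ}. B\"ar \cite{Baer} proved Llarull's theorem by comparing Friedrich's lower bound with an upper bound. Brendle \cite{Brendle} differentiates a boundary condition of this type, and Sun \cite{Sun} works with a general vector field as potential. The index formula behind Lemma \ref{lem:existence} is known \cite{Lott,WXY,CHZ}, and Cecchini, Hirsch and Zeidler \cite[Appendix A]{CHZ} also derive it by perturbing with a vector field. Our proof of it follows Witten's localization \cite{Witten}, in the form of \cite[Chapter 11]{CFKS}.

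Section \ref{sec:extremality} contains the proof of Theorem \ref{thm:extremal}, and Section \ref{sec:rigidity} that of Theorem \ref{thm:rigid}. Section \ref{sec:examples} gives two examples.

\section{Scalar-mean extremality}\label{sec:extremality}

Fix $f$ as in Definition \ref{def:extremal} and put $\psi=u^{-1}$. Norms and derivatives on $N$ refer to $g$, and we omit pullbacks by $f$ from the notation. Thus $\|f_*\|\leq\psi$. Let $\bar\nu$ and $\nu$ be the \emph{outer} unit normals of $(M,g_M)$ and $(N,g)$, so that $A=\nabla\nu$. With $\Delta=\tr\Hess$, the conformal change formulas read
\begin{equation}\label{eq:conformal}
\begin{split}
\Sc_{\widetilde g}-\psi^2\Sc_g&=2(n-1)\psi\Delta\psi-n(n-1)|\nabla\psi|^2,\\
H_{\widetilde g}-\psi H_g&=-(n-1)\langle\nabla\psi,\nu\rangle.
\end{split}
\end{equation}

Let $E$ be the complex spinor bundle of $TM\oplus f^*TN$, of rank $2^n$, with the connection induced by $g_M$ and $g$. Write $c(X)$ for Clifford multiplication by $X\in TM$, and $b(v)$ for $\sqrt{-1}$ times Clifford multiplication by $v\in f^*TN$. Then $c(X)$ is skew-adjoint, $b(v)$ is self-adjoint, and
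\[
c(X)^2=-|X|^2,\qquad b(v)^2=|v|^2,\qquad c(X)b(v)=-b(v)c(X).
\]
We set $c(e_1\wedge\dots\wedge e_p)=c(e_1)\cdots c(e_p)$ for orthonormal vectors, and likewise for $b$. On $E$, the bracket $\langle\cdot,\cdot\rangle$ denotes the real part of the Hermitian product. The Dirac operator is $D=\sum_ic(e_i)\nabla_{e_i}$, and the boundary condition is
\begin{equation}\label{eq:bc}
b(\nu)\sigma=c(\bar\nu)\sigma\quad\text{on }\partial M.
\end{equation}

For $\sigma\in E_x$, a subspace $U\subset T_xM$ and a linear map $L\colon\Lambda^pU\to\Lambda^pT_{f(x)}N$, define
\[
\tr_\sigma(L)=\sum_I\langle b(Le_I)\sigma,c(e_I)\sigma\rangle,
\]
where $\{e_I\}$ is an orthonormal basis of $\Lambda^pU$. A linear map and its exterior powers are denoted by the same letter.

\begin{lemma}\label{lem:trace}
Let $T\colon U\to T_{f(x)}N$ be linear with $\|T\|\leq\lambda$, and let $p\in\{1,2\}$. Let $Q=\sum_a\langle\,\cdot\,,\omega_a\rangle\omega_a$, where $\omega_a\in\Lambda^pT_{f(x)}N$ and $\sum_a\omega_a\wedge\omega_a=0$. Then
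\[
\tr_\sigma(QT)\leq\lambda^p\tr(Q)\,|\sigma|^2.
\]
If equality holds and $\sigma\neq0$, then $|T^*\omega_a|=\lambda^p|\omega_a|$ for all $a$.
\end{lemma}

\begin{proof}
In degrees one and two the Clifford relations give $b(\omega)^*b(\omega)=|\omega|^2-b(\omega\wedge\omega)$, and the same holds for $c$. The wedge terms cancel when we sum over the $\omega_a$, and also when we sum over the $T^*\omega_a$. So the Cauchy--Schwarz inequality gives
\[
\tr_\sigma(QT)=\sum_a\langle b(\omega_a)\sigma,c(T^*\omega_a)\sigma\rangle
\leq\Big(\sum_a|\omega_a|^2\Big)^{\frac12}\Big(\sum_a|T^*\omega_a|^2\Big)^{\frac12}|\sigma|^2.
\]
Both claims follow, since $|T^*\omega_a|\leq\lambda^p|\omega_a|$ and $\sum_a|\omega_a|^2=\tr Q$.
\end{proof}

Every nonnegative symmetric operator has the form $\sum_a\langle\,\cdot\,,\omega_a\rangle\omega_a$. The condition $\sum_a\omega_a\wedge\omega_a=0$ is automatic for $p=1$, and for $R_g$ it is the first Bianchi identity. Hence assumptions (2), (3) and (4) give, in turn,
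\begin{equation}\label{eq:three}
\begin{aligned}
2\tr_\sigma(R_gf_*)&\leq\psi^2\Sc_g|\sigma|^2&&(p=2,\ U=T_xM),\\
\tr_\sigma(Af_*)&\leq\psi H_g|\sigma|^2&&(p=1,\ U=T_x\partial M),\\
\tr_\sigma\big((\Hess\psi)f_*\big)&\leq\psi\Delta\psi\,|\sigma|^2&&(p=1,\ U=T_xM).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:identities}
Let $\sigma$ be a smooth section of $E$ satisfying \eqref{eq:bc}. Then
\begin{equation}\label{eq:first}
\begin{split}
4\int_M\big(|D\sigma|^2-|\nabla\sigma|^2\big)
={}&\int_M\big(\Sc_{g_M}|\sigma|^2-2\tr_\sigma(R_gf_*)\big)\\
&+2\int_{\partial M}\big(H_{g_M}|\sigma|^2-\tr_\sigma(Af_*)\big).
\end{split}
\end{equation}
Moreover, for every smooth section $V$ of $f^*TN$,
\begin{equation}\label{eq:second}
\begin{split}
\int_M|D\sigma+b(V)\sigma|^2={}&\int_M\big(|D\sigma|^2+|V|^2|\sigma|^2-\tr_\sigma(\nabla V)\big)\\
&+\int_{\partial M}\langle V,\nu\rangle|\sigma|^2.
\end{split}
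\end{equation}
\end{lemma}

\begin{proof}
Define a vector field $V^\sigma$ on $M$ by
\[
\langle V^\sigma,X\rangle=\langle b(V)\sigma,c(X)\sigma\rangle.
\]
Since $c(X)b(V)$ is self-adjoint, the product rule gives
\begin{equation}\label{eq:product}
\langle\nabla_XV^\sigma,X\rangle=\langle b(\nabla_XV)\sigma,c(X)\sigma\rangle+2\langle b(V)\sigma,c(X)\nabla_X\sigma\rangle.
\end{equation}
Along $\partial M$, condition \eqref{eq:bc} gives $\langle V^\sigma,\bar\nu\rangle=\langle V,\nu\rangle|\sigma|^2$ and $\nu^\sigma=|\sigma|^2\bar\nu$.

The trace of \eqref{eq:product} over $TM$ is
\[
\operatorname{div}V^\sigma=\tr_\sigma(\nabla V)+2\langle b(V)\sigma,D\sigma\rangle,
\]
so \eqref{eq:second} follows from the divergence theorem.

The trace of \eqref{eq:product} over an orthonormal basis $e_1,\dots,e_{n-1}$ of $T\partial M$, with $V=\nu$, is
\[
H_{g_M}|\sigma|^2=\tr_\sigma(Af_*)+2\beta,\qquad\text{where }\beta=\sum_{j<n}\langle c(\bar\nu)\sigma,c(e_j)\nabla_{e_j}\sigma\rangle.
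\]
Now take the Lichnerowicz formula \cite[Theorem II.8.17]{LM}, which for $E$ states that
\[
D^2-\nabla^*\nabla=\frac14\Sc_{g_M}+\frac12\sum_{i<j}c(e_i\wedge e_j)\,b\big(R_gf_*(e_i\wedge e_j)\big).
\]
Pair it with $\sigma$ and integrate by parts. The boundary term is $\langle D\sigma,c(\bar\nu)\sigma\rangle-\langle\nabla_{\bar\nu}\sigma,\sigma\rangle=\beta$, and $c(e_i\wedge e_j)$ is skew-adjoint. Therefore
\[
\int_M\big(|D\sigma|^2-|\nabla\sigma|^2\big)=\int_M\Big(\frac14\Sc_{g_M}|\sigma|^2-\frac12\tr_\sigma(R_gf_*)\Big)+\int_{\partial M}\beta.
\]
Substituting for $\beta$ gives \eqref{eq:first}.
\end{proof}

\begin{lemma}\label{lem:existence}
If $\deg(f)\chi(N)\neq0$, then for every smooth section $V$ of $f^*TN$ the equation $D\sigma+b(V)\sigma=0$ has a nonzero smooth solution satisfying \eqref{eq:bc}.
\end{lemma}

This is the fact that \cite{WX} quotes from index theory. A reader who accepts it needs only the following argument. We give a direct proof of the lemma afterwards.

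\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Take $\sigma$ from Lemma \ref{lem:existence} with $V=\frac n2\nabla\psi$, so that $\nabla V=\frac n2(\Hess\psi)f_*$. By \eqref{eq:first} and \eqref{eq:three},
\[
4\int_M\big(|D\sigma|^2-|\nabla\sigma|^2\big)\geq\int_M(\Sc_{g_M}-\psi^2\Sc_g)|\sigma|^2+2\int_{\partial M}(H_{g_M}-\psi H_g)|\sigma|^2.
\]
By \eqref{eq:second} and \eqref{eq:three},
\[
\int_M|D\sigma|^2\leq\int_M\Big(\frac n2\psi\Delta\psi-\frac{n^2}4|\nabla\psi|^2\Big)|\sigma|^2-\frac n2\int_{\partial M}\langle\nabla\psi,\nu\rangle|\sigma|^2.
\]
Multiply the second inequality by $4(n-1)/n$ and subtract it from the first. In view of \eqref{eq:conformal}, the result is
\begin{equation}\label{eq:main}
\begin{split}
4\int_M\Big(\frac1n|D\sigma|^2-|\nabla\sigma|^2\Big)\geq{}&\int_M(\Sc_{g_M}-\Sc_{\widetilde g})|\sigma|^2\\
&+2\int_{\partial M}(H_{g_M}-H_{\widetilde g})|\sigma|^2.
\end{split}
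\end{equation}
The integrand on the left is nonpositive, because $|D\sigma|\leq\sum_i|\nabla_{e_i}\sigma|\leq\sqrt n\,|\nabla\sigma|$. The integrands on the right are nonnegative by \eqref{eq:comparison}. So all three vanish identically.

In particular $\sqrt n\,|\nabla\sigma|=|D\sigma|=|V||\sigma|$. By Gronwall's inequality along paths in the connected manifold $M$, the section $\sigma$ has no zeros. Hence $\Sc_{g_M}=\Sc_{\widetilde g}$ and $H_{g_M}=H_{\widetilde g}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:existence}]
Condition \eqref{eq:bc} says that $\sigma$ is fixed by the self-adjoint involution $b(\nu)c(\bar\nu)$, which anticommutes with $c(\bar\nu)$ and commutes with $c(X)$ for $X\in T\partial M$. We use the following standard fact \cite[Section 7.2, Theorem 7.17, Corollary 7.23]{BB}. On the $H^1$-sections whose boundary values are fixed by such an involution, a formally self-adjoint Dirac type operator is self-adjoint. It has compact resolvent, and its eigensections are smooth up to the boundary.

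Grade $E=E^+\oplus E^-$ by the involution $\mathscr E=\prod_ib(v_i)c(e_i)$, where $\{e_i\}$ and $\{v_i\}$ are oriented orthonormal bases of $TM$ and $f^*TN$. The operator $D+b(V)$ is odd and the boundary condition is even, so we get a Fredholm operator from sections of $E^+$ to sections of $E^-$. Its index $\ind$ is the dimension of the even solutions minus that of the odd ones. It suffices to show that $\ind=\deg(f)\chi(N)$. By homotopy invariance we may change $V$ freely, and we may change $g_M$ and the metric connection on $f^*TN$ away from $\partial M$. Identity \eqref{eq:second} holds for all such choices, with the same proof.

Extend $\nu$ to a vector field on $N$ with nondegenerate zeros. After moving the zeros slightly, we may assume by Sard's theorem that they are regular values of $f$. Let $W$ be the pullback section of $f^*TN$. Near each zero $z$ of $W$, write $W=\sum_ix_iv_i$ in an oriented orthonormal frame. The functions $x_i$ are then coordinates centered at $z$. Let $\epsilon_z=\pm1$ be their orientation. The Poincar\'e--Hopf theorem gives
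\[
\sum_z\epsilon_z=\deg(f)\chi(N).
\]
On small disjoint interior neighborhoods $U_z$ of the zeros, make the metric equal to $\sum_idx_i^2$ and the $v_i$ parallel.

Put $B_t=D+t\,b(W)$ for $t>0$, and write $c_i=c(\partial_i)$ and $b_i=b(v_i)$. On $U_z$, the operator $B_t$ agrees with the operator $\sum_i(c_i\partial_i+tx_ib_i)$ on $\R^n$, whose square is
\[
-\Delta+t^2|x|^2-t\sum_ib_ic_i.
\]
The $b_ic_i$ are commuting self-adjoint involutions, and $c_j$ reverses the sign of the $j$-th one only. So each of their $2^n$ joint eigenspaces is a line. The harmonic oscillator $-\Delta+t^2|x|^2$ has eigenvalues $nt,(n+2)t,\dots$, and the lowest is simple. Thus the kernel of the square is spanned by $\gamma_z=e^{-t|x|^2/2}s_z$, where $s_z$ is a unit spinor fixed by all $b_ic_i$, and the other eigenvalues are at least $2t$. Note that $\mathscr Es_z=\epsilon_zs_z$.

Fix smooth functions with $\phi_0^2+\sum_z\phi_z^2=1$, where $\phi_z$ is compactly supported in $U_z$ and equals $1$ near $z$. Let $G=G^+\oplus G^-$ be the complex span of the sections $\phi_z\gamma_z$. The section $B_t(\phi_z\gamma_z)=c(\nabla\phi_z)\gamma_z$ is exponentially small in $t$, while $\|\phi_z\gamma_z\|$ is of order $t^{-n/4}$. So for large $t$,
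\begin{equation}\label{eq:small}
\|B_t\sigma\|^2\leq\|\sigma\|^2\quad\text{for }\sigma\in G.
\end{equation}
Now let $\sigma\perp G$ be smooth and satisfy \eqref{eq:bc}. Then $\phi_z\sigma\perp\gamma_z$, so $\|B_t(\phi_z\sigma)\|^2\geq2t\|\phi_z\sigma\|^2$. For large $t$ the same bound holds for $\phi_0\sigma$, by \eqref{eq:second} with $V=tW$. Indeed, $|W|$ has a positive lower bound on the support of $\phi_0$, the term involving $\nabla V$ is linear in $t$, and $\langle W,\nu\rangle=1$ on $\partial M$. Add these bounds, using $B_t(\phi\sigma)=\phi B_t\sigma+c(\nabla\phi)\sigma$. The cross terms cancel because $\sum\phi\nabla\phi=0$, and we obtain
\begin{equation}\label{eq:large}
\|B_t\sigma\|^2\geq(2t-C)\|\sigma\|^2\quad\text{for }\sigma\perp G,
\end{equation}
where $C=\max\sum|\nabla\phi|^2$ is independent of $t$.

By \eqref{eq:small}, \eqref{eq:large} and the min-max principle, for large $t$ the operator $B_t^2$ has exactly $\dim G^\pm$ eigenvalues in $[0,1]$ on sections of $E^\pm$, counted with multiplicity. For each nonzero eigenvalue, $B_t$ maps the even eigenspace isomorphically onto the odd one. Therefore
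\[
\ind=\dim G^+-\dim G^-=\sum_z\epsilon_z=\deg(f)\chi(N).\qedhere
\]
\end{proof}

\section{Scalar-mean rigidity}\label{sec:rigidity}

Rigidity follows from the equality case of Lemma \ref{lem:trace}.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\sigma$ be the nowhere vanishing section from the proof of Theorem \ref{thm:extremal}. Since \eqref{eq:main} is an equality, the inequalities \eqref{eq:three} are equalities at every point.

Fix $x\in M$ and put $T=f_*\colon T_xM\to T_{f(x)}N$. The eigenvalues of $TT^*$ lie in $[0,\psi^2]$. Let $P=\ker(\psi^2-TT^*)$. Expanding in an eigenbasis shows that a $p$-vector $\omega$ satisfies $|T^*\omega|=\psi^p|\omega|$ only if $\omega\in\Lambda^pP$. By Lemma \ref{lem:trace}, the image of $R_g$ therefore lies in $\Lambda^2P$, and the image of $\Hess\psi$ lies in $P$.

If $v\perp P$, then $v\wedge w\perp\Lambda^2P$ for every $w$. It follows that $\Ric_g(v,v)=0$ and $\Hess\psi(v,v)=0$, so $v=0$ by assumption. Thus $TT^*=\psi^2$, which means that $T$ is an isometry from $g_M$ to $\widetilde g=\psi^{-2}g$.
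\end{proof}

\section{Examples of the model metrics}\label{sec:examples}

The first example exhibits the spinor in the equality case and provides a check on the signs.

\begin{example}
Let $(M,g_M)=(N,\widetilde g)$ and $f=\mathrm{id}$. After rescaling orthonormal frames, we may take $E$ to be the bundle of complex differential forms of $(N,g)$, with $c(v)=v^\flat\wedge{}-\iota_v$ and $b(v)=v^\flat\wedge{}+\iota_v$. Condition \eqref{eq:bc} becomes $\iota_\nu\sigma=0$, and conformal covariance gives
\[
D=\psi^{(n+1)/2}\circ(d+d^*_g)\circ\psi^{-(n-1)/2}.
\]
The $0$-form $\sigma=\psi^{-1/2}$ solves $D\sigma+\frac n2b(\nabla\psi)\sigma=0$. It satisfies $b(v)\sigma=c(v)\sigma$ for all $v$, so equality holds throughout \eqref{eq:three}.
\end{example}

The second example shows that the hypothesis of Theorem \ref{thm:rigid} is strictly weaker than that of \cite[Theorem 1.4]{WX}.

\begin{example}
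Let $N=\mathbb S^{2k}\times\mathbb D^m$ with $k,m\geq1$, and let $g$ be the product of the round metric and the Euclidean metric. Then $\chi(N)=2$, $R_g\geq0$ and $A\geq0$. Let $\psi$ be a smooth positive function on $\mathbb D^m$ with positive definite Hessian, such as $1+\sum_ia_ix_i^2$ with all $a_i>0$. On $N$, both $\Ric_g$ and $\Hess_g\psi$ are degenerate at every point, but their sum is positive definite. Hence $\psi^{-2}g$ is spin scalar-mean rigid.
\end{example}

\end{document}
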